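\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bC{\mathbb{C}}
\def\bS{\mathbb{S}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\fh{\mathfrak{h}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\wt{\widetilde}
\def\sS{\mathbf{S}}
\def\St{\mathbf{S}_{\mathrm{tot}}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The Pseudo-Goldstone Gap of Quantum Ferromagnets\\ at Fixed Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

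\begin{abstract}
We consider the quantum Heisenberg ferromagnet with a weak bond-dependent exchange, of strength $\eps$, that leaves the classical ground states degenerate. Spin-wave theory predicts that zero-point fluctuations give the magnon a gap. We prove this prediction at the level of the dynamic structure factor, for every fixed spin, including $S=1/2$, and uniformly in the volume. For the cubic Heisenberg-compass model, the transverse structure factor at momentum $\eps p$ concentrates at the energy $\eps^2(\Delta_S+S|p|^2)$, with an explicit $\Delta_S>0$. The result holds for most values of an auxiliary field, which may be arbitrarily weak compared with the gap. Without any auxiliary field, we show that polarized states precess under the torque of the zero-point energy. The proofs adapt the generalized Bogoliubov transformations used in \cite{BS} for Gross-Pitaevskii dynamics.
\end{abstract}

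\section{Introduction and Main Results}
\label{sec:intro}

A ferromagnet with bond-dependent exchange on the torus $\Lambda=(\bZ/L\bZ)^d$, with $d\geq2$ and $N=L^d$ sites, is described by the Hamilton operator $\cK+\eps\cV$ on $\bigotimes_{x\in\Lambda}\bC^{2S+1}$, where
\begin{equation}\label{eq:KV}
\cK=\sum_{x\in\Lambda}\sum_{j=1}^d\big(S^2-\sS_x\cdot\sS_{x+e_j}\big),\qquad
\cV=\sum_{x\in\Lambda}\sum_{j=1}^d\sS_x\cdot\Gamma_j\sS_{x+e_j}.
\end{equation}
The spin $S\in\{1/2,1,3/2,\dots\}$ is fixed and $\eps>0$ is small. The $\Gamma_j$ are real, symmetric, traceless $3\times3$ matrices with
\begin{equation}\label{eq:sum0}
\Gamma_1+\dots+\Gamma_d=0 .
\end{equation}
The main example is the cubic Heisenberg-compass model, with bond energy $-J\,\sS_x\cdot\sS_{x+e_j}+J_c\,S^j_xS^j_{x+e_j}$. Up to a constant and the factor $J-J_c/3$, it has the form above, with
\begin{equation}\label{eq:compass}
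d=3,\qquad \eps=\frac{|J_c|}{J-J_c/3},\qquad \Gamma_j=\pm\big(e_je_j^T-\tfrac13\big).
\end{equation}

By (\ref{eq:sum0}), all fully polarized product states have the same energy, although $\cV$ is not rotation invariant. Harmonic spin-wave theory therefore finds a gapless magnon. No symmetry protects this mode, and zero-point fluctuations are expected to give it an energy, the \emph{pseudo-Goldstone gap}. This gap is the main dynamical signature of order by quantum disorder. Rau, McClarty and Moessner \cite{RMM} argued that, to leading order in $1/S$, it is given by the curvature of the zero-point energy as a function of the direction of the magnetization. Our aim is to prove a formula of this kind at fixed $S$.

We first define the zero-point energy. Let $\mathsf e(k)=2\sum_j(1-\cos k_j)$ and
\begin{equation}\label{eq:g}
g=\int_{[-\pi,\pi]^d}\frac{(\cos k_1-\cos k_2)^2}{\mathsf e(k)}\,\frac{dk}{(2\pi)^d},\qquad
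\kappa=\frac{S^2}{4}\,\frac{g}{2S-g}.
\end{equation}
Since $|\cos k_1-\cos k_2|\leq\mathsf e(k)/2$, we have $0<g\leq1/2$. For $m\in\bS^2$ we set
\begin{equation}\label{eq:w}
w(m)=-\kappa\sum_{j=1}^d\Big[2\tr\Gamma_j^2-4|\Gamma_jm|^2+(m\cdot\Gamma_jm)^2\Big].
\end{equation}
The effect of $\cV$ is of order $\eps^2$, so we measure energies in this unit and consider
\begin{equation}\label{eq:H}
H=\eps^{-2}\cK+\eps^{-1}\cV+\cU .
\end{equation}
Here $\cU=\sum_x\cU_x$ is the sum of the translates of a fixed self-adjoint operator acting on finitely many sites. It may be zero, a magnetic field, or a classical anisotropy. Let $U(m)$ be the expectation of $\cU_x$ in the product state polarized along $m$. The effective energy per site will be
\[ \cE(m)=w(m)+U(m). \]

Suppose that $\cE$ has a unique minimizer $m_*\in\bS^2$, and let $T=m_*^\perp$ be the tangent plane. For a wave vector $q\in(2\pi/L)\bZ^d$ and $a\in T$, put
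\[ A(a)=\sum_xc_x\,a\cdot\sS_x,\qquad c_x=\sqrt2\cos(q\cdot x)\ \text{ if }q\neq0,\qquad c_x=1\ \text{ if }q=0 . \]
For an auxiliary field $\lambda\in T$, let $H_\lambda=H-A(\lambda)$. Let $E(\lambda)$ be its lowest eigenvalue and $\Psi$ a normalized ground state. The \emph{dynamic structure factor} with polarization $a$ is the spectral measure $\mu_a$ of $H_\lambda-E(\lambda)$ in the vector
\[ N^{-1/2}\big(A(a)-\langle\Psi,A(a)\Psi\rangle\big)\Psi . \]
Our first theorem shows that it reduces to a single line.

\begin{theorem}\label{thm:main}
Assume that $\cE$ has a unique minimizer $m_*$, with positive definite Hessian $\mathsf H$ on $T$. Fix $p\in\bR^d$. Let $M_1,M_2$ be the eigenvalues of $\mathsf M=\mathsf H+S^2|p|^2$, with orthonormal eigenvectors $a_1$ and $a_2=m_*\times a_1$, and let
\begin{equation}\label{eq:curv}
\omega_p=\frac{\sqrt{M_1M_2}}{S}.
\end{equation}
Then there is a constant $C$ with the following property. For every $0<\delta<1$ there is $\eps_0>0$ such that, whenever
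\[ \eps<\eps_0,\qquad L>1/\eps_0,\qquad |q/\eps-p|<\eps_0, \]
the bound
\begin{equation}\label{eq:main}
\int\Big|1-\frac{\omega_p}{\omega}\Big|\,\mu_{a_i}(d\omega)+\Big|\mu_{a_i}\big([0,\infty)\big)-\frac{S^2\omega_p}{2M_i}\Big|\leq C\delta^{1/8}\qquad(i=1,2)
\end{equation}
holds for every ground state of $H_\lambda$ and for all $\lambda$ in the disc $\{\lambda\in T:|\lambda|<\delta\}$ outside a set of relative area at most $C\delta^{1/8}$.
\end{theorem}

{\it Remarks:}
\begin{itemize}
\item[1)] In the compass model (\ref{eq:compass}) we have $w(m)=-\kappa(1+m_1^4+m_2^4+m_3^4)$, which is minimal on the cubic axes. We select one of them with $\cU=-h\sum_xS_x^3$, $h>0$. Then $m_*=e_3$, $\mathsf H=4\kappa+Sh$ and
\begin{equation}\label{eq:gap}
\omega_p=\Delta_S+h+S|p|^2,\qquad \Delta_S=\frac{Sg}{2S-g},\qquad g\approx0.185 .
\end{equation}
Since $h$ and $\delta$ are arbitrary, a diagonal argument allows both to tend to zero with $\eps$. For a fraction of the fields $\lambda$ tending to one, $\mu_{a_i}$ then converges weakly to the point mass of weight $S/2$ at $\Delta_S+S|p|^2$. In the original units the gap is $(\Delta_S+o(1))J_c^2/J$, while the applied fields are $o(J_c^2/J)$.

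\item[2)] There is no upper bound on $L$. In particular, the thermodynamic limit may be taken first, at fixed $\eps$.

\item[3)] Formula (\ref{eq:curv}) is the curvature formula of \cite{RMM}, with the harmonic zero-point energy replaced by (\ref{eq:w}). Harmonic theory gives $g/(2S)$ in place of $g/(2S-g)$, and hence the gap $g/2\approx0.093$ in (\ref{eq:gap}). The difference is due to the scattering of two magnons, and it does not disappear as $\eps\to0$. For $S=1/2$ one finds $\Delta_S\approx0.114$. The two constants are related in the same way as the scattering length of a Bose gas and its Born approximation.

\item[4)] The factor $1/\omega$ in (\ref{eq:main}) shows that frequencies below the line contribute negligibly even to the static susceptibility. However, we do not prove a gap in the full spectrum of $H$, and we cannot exclude that a prescribed field, such as $\lambda=0$, lies in the exceptional set. For $q=0$, varying $\lambda$ just means tilting the uniform field slightly.
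\end{itemize}

Theorem \ref{thm:main} concerns linear response. One may also ask how a state moves when it is polarized far from $m_*$. The next theorem answers this question. It has no exceptional set and requires no assumption on the minima of $\cE$.

\begin{theorem}\label{thm:main2}
Let $\eps\to0$ and $L\to\infty$, in any manner. Let $\psi$ be a corresponding sequence of normalized states with
\[ \langle\psi,H\psi\rangle\leq C_0N,\qquad \frac{\langle\psi,\St\psi\rangle}{SN}\to m_0\in\bS^2, \]
where $\St=\sum_x\sS_x$ and $C_0$ is a constant. Let $\psi_t=e^{-iHt}\psi$. Then
\[ \frac{\langle\psi_t,\St\psi_t\rangle}{SN}\to m_t \]
locally uniformly in $t\in\bR$, where $m_t$ solves
\begin{equation}\label{eq:ode}
S\,\partial_tm_t=-m_t\times\nabla\cE(m_t).
\end{equation}
\end{theorem}

The product state polarized along $m_0$ satisfies the assumptions. For the compass model with $\cU=0$, equation (\ref{eq:ode}) reads $\partial_tm=\Delta_S\,m\times(m_1^3,m_2^3,m_3^3)$. Thus configurations that are stationary for classical spins precess, and small oscillations around a cubic axis have frequency $\Delta_S$.

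The idea that fluctuations generate a cubic anisotropy goes back to Van Vleck \cite{VV} and Tessman \cite{T}. The general mechanism of order by disorder was identified in \cite{VBCC,Sh,H}. The gap of the cubic compass ferromagnet was computed by spin-wave methods in \cite{BCN,RMM}, and thermal versions are discussed in \cite{KGR,LS}. These calculations come without control of the remainder. Our claim is the proof of (\ref{eq:curv}); the constant (\ref{eq:g}) can be guessed from formal second order perturbation theory and the two-magnon problem of \cite{D}.

Rigorous work on order by disorder includes \cite{BCNu}, for classical spins, and \cite{BCS}, for large quantum spins at positive temperature. It concerns the selection of equilibrium states. Spin-wave asymptotics and ordering at fixed spin have been established for the isotropic ferromagnet \cite{CGS,OAI}, whose magnon is a true Goldstone mode. Classical equations of motion were derived in mean-field and large-spin limits in \cite{MPS,FKL}; the term $w$ is absent in those limits. Stability theorems such as \cite{Y} do not apply here, because $\cK$ is gapless and the perturbation is much larger than the gap that it creates. To our knowledge, Theorem \ref{thm:main} is the first rigorous derivation of a pseudo-Goldstone frequency in a quantum spin system.

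Our starting point is the method of Brennecke and Schlein \cite{BS}, which builds on \cite{BDS,LNS}. There, the excitations of a condensate are described by modified fields $b,b^*$ on a truncated Fock space. Pair correlations are removed by a unitary operator $e^{B(\eta)}$, where $B(\eta)$ is quadratic in these fields and $\eta$ is obtained from a scattering equation. The conjugated Hamiltonian displays the correct coupling constant, and a Gronwall argument controls the number of excitations with the help of the energy.

Spin lowering operators are fields of the same type, and $\cV$ creates pairs of them. The new difficulty is that the direction of the magnetization, which plays the role of the condensate, is not fixed by the leading part of the energy. One transformation must work for all directions at once. We achieve this in Section \ref{sec:bog} by building $B$ from projections onto locally aligned states, as in a local Schrieffer-Wolff transformation \cite{BDL}. Theorem \ref{thm:main2} then follows from Gronwall's inequality.

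Theorem \ref{thm:main} needs a further step, because our energy estimates have extensive errors, whereas $\mu_a$ describes a single magnon. We compare three sum rules: the susceptibility, a commutator, and a double commutator of dressed spin operators. They satisfy Bogoliubov's inequality (see \cite{W,St}), and near equality forces the structure factor to be a single line. The two commutators are sums of local terms and can be computed. The susceptibility is a second derivative of $E(\lambda)$, and we control it by averaging over $\lambda$, a device familiar from spin glasses \cite{GG}.

\section{Spin Space}
\label{sec:spin}

For $m\in\bS^2$, let $\chi_m\in\bC^{2S+1}$ be a unit vector with $m\cdot\sS\,\chi_m=S\chi_m$, and let $\Omega_m=\chi_m^{\otimes N}$. Complete $m$ to an oriented orthonormal frame $(f_1,f_2,m)$ and put $\nu=f_1+if_2$. The excitations above $\Omega_m$ are described by
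\[ b_x=(2S)^{-1/2}\,\nu\cdot\sS_x,\qquad n_x=S-m\cdot\sS_x,\qquad \cN_m=\sum_xn_x . \]
We have $b_x\Omega_m=0$, $[b_x,b_y^*]=\delta_{xy}(1-n_x/S)$ and
\begin{equation}\label{eq:HP}
\sS_x=(S-n_x)\,m+\sqrt{S/2}\,\big(\nu\,b_x^*+\bar\nu\,b_x\big).
\end{equation}
The bond energy $K_{xy}=S^2-\sS_x\cdot\sS_y$ becomes
\begin{equation}\label{eq:Kb}
K_{xy}=S(n_x+n_y)-n_xn_y-S(b_x^*b_y+b_y^*b_x).
\end{equation}
In particular, $\cK$ commutes with $\cN_m$, and $0\leq\cK\leq C\cN_m$.

For a connected set $Z\subset\Lambda$, let $P_Z$ be the projection onto the maximal total spin $S|Z|$ in $Z$, and let $Q_Z=1-P_Z$. The vectors $\chi_m^{\otimes Z}$ span this multiplet. Let $\cK_Z$ be the sum of $K_{xy}$ over the bonds inside $Z$. Its kernel is the range of $P_Z$, and
\begin{equation}\label{eq:locgap}
K_{xy}\geq2S\,Q_{\{x,y\}},\qquad Q_Z\leq C_Z\,\cK_Z .
\end{equation}
The operator $T_{xy}$ that exchanges the spins at $x$ and $y$ is the identity on the range of $P_{\{x,y\}}$. Hence, for neighbours,
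\begin{equation}\label{eq:swap}
\|(1-T_{xy})\psi\|^2\leq4\langle\psi,K_{xy}\psi\rangle .
\end{equation}

The \emph{symbol} of an operator $X$ is the function $\sigma(X)(m)=\langle\Omega_m,X\Omega_m\rangle$. If $X$ acts in $Z$, then $\sigma(X)=0$ if and only if $P_ZXP_Z=0$, since coherent state expectations determine an operator on an irreducible representation. As $\St$ generates rotations,
\begin{equation}\label{eq:rot}
\sigma\big(i[X,a\cdot\St]\big)(m)=-a\cdot\big(m\times\nabla\sigma(X)(m)\big).
\end{equation}
Likewise, the symbol of $[a\cdot\St,[X,a\cdot\St]]$ is the second derivative of $\sigma(X)$ along the rotation generated by $a$.

\medskip

\emph{Notation and Conventions.} We write $o(1)$ for a quantity that vanishes as $\eps\to0$, $L\to\infty$ and $q/\eps\to p$, uniformly in $|\lambda|\leq1$. Section \ref{sec:bog} introduces an integer $n$, which is held fixed in this limit. The quantities $o(1)$, $C_n$ and $O_n(\cdot)$ may depend on $n$, while $C$, $c$ and $O(\cdot)$ do not. For operators, $O(\cdot)$ and $O_n(\cdot)$ refer to the norm. We set
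\[ \cD=\eps^{-2}\cK+N \]
and write $X\preceq Y$ if $X\leq Y+o(1)\cD$. A \emph{local sum} is an operator $\sum_xX_x$, where $X_x$ acts within distance $C_n$ of $x$ and $\|X_x\|\leq C_n$. The commutator of two local sums is a local sum. We always assume that $L$ is large compared with the ranges that occur.

\medskip

The next lemma reduces estimates for local sums to estimates for their symbols.

\begin{lemma}\label{lm:symbol}
Let $\sum_xX_x$ be a local sum with self-adjoint terms.
\begin{itemize}
\item[i)] We have $\sum_xX_x\succeq\sum_x\min_m\sigma(X_x)(m)$.
\item[ii)] If $X_x=Q_{Z+x}X_xQ_{Z+x}$ for a fixed cube $Z$, then $\pm\eps^{-1}\sum_xX_x\preceq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part ii) follows from (\ref{eq:locgap}), which gives $\pm\sum_xX_x\leq C_n\cK\leq C_n\eps^2\cD$.

For i) we use the quantum de Finetti theorem of \cite{CKMR}: the marginal on $k$ factors of a state on the symmetric subspace of $(\bC^2)^{\otimes M}$ is within trace norm $8k/M$ of a mixture of states $|\phi\rangle\langle\phi|^{\otimes k}$. Subtracting constants, we may assume that $\min\sigma(X_x)=0$. Let $\theta>0$. We realize each spin as the symmetric subspace of $(\bC^2)^{\otimes2S}$. For a sufficiently large cube $Z$, depending on $\theta$ and $n$, the theorem gives $P_{Z+x}X_xP_{Z+x}\geq-\theta$. By the Cauchy-Schwarz inequality,
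\[ X_x\geq-2\theta-C_{n,\theta}\,Q_{Z+x}. \]
With (\ref{eq:locgap}) we find $\sum_xX_x\geq-2\theta N-C'_{n,\theta}\,\eps^2\cD$. Since $\theta$ is arbitrary, the claim follows.
\end{proof}

We also need the action of $\cK$ on pairs. For a real, symmetric, traceless matrix $\Gamma$, let $v_\Gamma(x,y)=\sS_x\cdot\Gamma\sS_y$. This is a self-adjoint operator, also for $x=y$. Write
\[ \Gamma^{(0)}=m\cdot\Gamma m,\qquad\Gamma^{(1)}=m\cdot\Gamma\nu,\qquad\Gamma^{(2)}=\nu\cdot\Gamma\nu . \]
Computing in the frame $(f_1,f_2,m)$, one finds
\begin{equation}\label{eq:G2}
|\Gamma^{(2)}|^2=(\Gamma_{11}-\Gamma_{22})^2+4\Gamma_{12}^2=2\tr\Gamma^2-4|\Gamma m|^2+(m\cdot\Gamma m)^2 .
\end{equation}

\begin{lemma}\label{lm:pair}
Let $x,x',y$ be distinct sites in a connected set $Z$. Then
\begin{align}
K_{xx'}\,v_\Gamma(x,y)P_Z&=S\big[v_\Gamma(x,y)-v_\Gamma(x',y)\big]P_Z,\label{eq:pair1}\\
K_{xy}\,v_\Gamma(x,y)P_Z&=\big[(2S-1)v_\Gamma(x,y)-Sv_\Gamma(x,x)-Sv_\Gamma(y,y)\big]P_Z.\label{eq:pair2}
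\end{align}
\end{lemma}

\begin{proof}
It suffices to check both identities on the vectors $\Omega_m$. From (\ref{eq:HP}) and $\bar\nu\cdot\Gamma\nu=-\Gamma^{(0)}$,
\begin{equation}\label{eq:vOm}
\begin{split}
v_\Gamma(x,y)\Omega_m&=\Big[S^2\Gamma^{(0)}+S\sqrt{S/2}\;\Gamma^{(1)}(b_x^*+b_y^*)+\tfrac S2\Gamma^{(2)}b_x^*b_y^*\Big]\Omega_m,\\
v_\Gamma(x,x)\Omega_m&=\Big[S(S-\tfrac12)\Gamma^{(0)}+(2S-1)\sqrt{S/2}\;\Gamma^{(1)}b_x^*+\tfrac S2\Gamma^{(2)}(b_x^*)^2\Big]\Omega_m .
\end{split}
\end{equation}
By (\ref{eq:Kb}), we have $K_{xx'}\Omega_m=0$ and $K_{xx'}b_x^*\Omega_m=S(b_x^*-b_{x'}^*)\Omega_m$. Since $K_{xx'}$ commutes with $b_y^*$, this gives (\ref{eq:pair1}). In (\ref{eq:pair2}), the components with zero or one excitation vanish on both sides. The remaining components agree because
\[ K_{xy}\,b_x^*b_y^*\Omega_m=\big[(2S-1)b_x^*b_y^*-S(b_x^*)^2-S(b_y^*)^2\big]\Omega_m . \qedhere \]
\end{proof}

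\section{Generalized Bogoliubov Transformations}
\label{sec:bog}

Let $\eta$ be an even, finitely supported function on $\bZ^d$, with values in the real, symmetric, traceless matrices. We call $\eta$ a \emph{kernel} if $\eta(0)=0$ and $\sum_r\eta(r)=0$. We set
\[ V_x(\eta)=\frac12\sum_rv_{\eta(r)}(x,x+r),\qquad V(\eta)=\sum_xV_x(\eta). \]
Then $\cV=V(\Gamma)$, where $\Gamma$ now denotes the kernel with $\Gamma(\pm e_j)=\Gamma_j$ and no other non-zero values. For every kernel, (\ref{eq:vOm}) gives $\sigma(V_x(\eta))=0$ and
\begin{equation}\label{eq:VOm}
V(\eta)\,\Omega_m=\frac S4\sum_{x,r}\eta^{(2)}(r)\,b_x^*b_{x+r}^*\,\Omega_m .
\end{equation}

Let $\Delta=\sum_j\Delta_j$ be the lattice Laplacian. As we will see, the relative motion of a pair is governed by
\[ (\mathsf L\eta)(r)=-2S\,\Delta\eta(r)-\mathbf 1_{|r|=1}\,\eta(r). \]
We need finitely supported approximate solutions of the scattering equation $\Gamma+\mathsf L\eta=0$. Let $\pi_n$ be the distribution after $n$ steps of the lazy random walk, with Fourier transform $\hat\pi_n=(1-\mathsf e/4d)^n$. Put
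\[ G_n=\frac1{4d}\sum_{i=0}^{n-1}\pi_i,\qquad g_n=\int(\cos k_1-\cos k_2)^2\,\hat G_n(k)\,\frac{dk}{(2\pi)^d},\qquad\alpha_n=\frac1{2S-g_n}. \]
Then $\hat G_n=(1-\hat\pi_n)/\mathsf e$, so that $g_n\uparrow g$ and $\alpha_n\leq2$. We define
\begin{equation}\label{eq:eta}
\eta_n=-\alpha_n\,G_n*\Gamma,\qquad\rho_n=\Gamma+\mathsf L\eta_n .
\end{equation}

\begin{lemma}\label{lm:eta}
The functions $\eta_n$ and $\rho_n$ are kernels, and
\begin{equation}\label{eq:rho}
\rho_n=2S\alpha_n\,\pi_n*\Gamma=2S\alpha_n\sum_j\Gamma_j\,\Delta_j\pi_n .
\end{equation}
Moreover, $\|\nabla_j\pi_n\|_{\ell^1}\to0$ as $n\to\infty$, where $\nabla_j\pi(r)=\pi(r+e_j)-\pi(r)$.
\end{lemma}

\begin{proof}
If $G$ is invariant under the symmetries of the lattice, then (\ref{eq:sum0}) gives
\[ (G*\Gamma)(0)=0,\qquad(G*\Gamma)(\pm e_j)=\big[G(0)+G(2e_1)-2G(e_1+e_2)\big]\Gamma_j . \]
For $G=G_n$ the bracket equals $g_n$. Hence
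\[ \mathsf L\eta_n=-\alpha_n\big[2S(\Gamma-\pi_n*\Gamma)-g_n\Gamma\big]=-\Gamma+2S\alpha_n\,\pi_n*\Gamma . \]
The second equality in (\ref{eq:rho}) follows from (\ref{eq:sum0}). Both $\eta_n$ and $\rho_n$ are of the form $G*\Gamma$, so they are kernels.

By Plancherel's identity, $\|\nabla_j\pi_n\|_{\ell^2}^2\leq Cn^{-d/2-1}$. For $R\geq1$, we use the Cauchy-Schwarz inequality on $|r|\leq R\sqrt n$ and Chebyshev's inequality on the complement. This gives $\|\nabla_j\pi_n\|_{\ell^1}\leq CR^{d/2}n^{-1/2}+CR^{-2}$, which proves the last claim.
\end{proof}

Let $Z$ be a cube containing the origin, the support of $\eta_n$ and all neighbours of these sites. We define the anti-self-adjoint local sum
\begin{equation}\label{eq:B}
B=\sum_xB_x,\qquad B_x=V_x(\eta_n)\,P_{Z+x}-P_{Z+x}\,V_x(\eta_n).
\end{equation}
The unitary operator $e^{\eps B}$ is our generalized Bogoliubov transformation. Since $V_x(\eta_n)$ has zero symbol, we have $P_{Z+x}V_x(\eta_n)P_{Z+x}=0$. Therefore
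\begin{equation}\label{eq:BOm}
B\,\Omega_m=V(\eta_n)\,\Omega_m\qquad\text{for all }m\in\bS^2 .
\end{equation}
By (\ref{eq:VOm}), $B$ creates pairs with the appropriate kernel above every polarized state.

Conjugation with $e^{\eps B}$ will produce the self-adjoint, translation invariant local sums
\[ \cR=\cV+[\cK,B],\qquad\cW=[\cV,B]+\tfrac12[[\cK,B],B]=\sum_x\cW_x . \]
We call an operator $F=\sum_x\zeta_x\cdot\sS_x$ \emph{slow} if the vectors $\zeta_x\in\bR^3$ satisfy $|\zeta_x|\leq C$, and $|\zeta_x-\zeta_y|\leq C\eps$ for neighbours. The operators $A(a)$ and $a\cdot\St$ are slow for $|a|\leq1$.

\begin{prop}\label{prop:B}
There is a sequence of positive numbers $\delta_n\to0$ with the following properties.
\begin{itemize}
\item[i)] We have $\sigma(\cR)=0$. For every slow $F$,
\[ \pm\eps^{-1}\cR\preceq C\delta_n\cD,\qquad\pm i\eps^{-1}[\cR,F]\preceq C\delta_n\cD,\qquad\pm\eps^{-1}[F,[\cR,F]]\preceq C\delta_n\cD . \]
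\item[ii)] We have $\sigma(\cW_x)=(\kappa_n/\kappa)\,w$, with constants satisfying $|\kappa_n-\kappa|\leq\delta_n$.
\end{itemize}
\end{prop}

\begin{proof}
{\it Step 1: decomposition of $\cR$.} Fix $x$, and write $P=P_{Z+x}$, $Q=1-P$ and $V_x=V_x(\eta_n)$. Applying Lemma \ref{lm:pair} to each term of $V_x$, we obtain $\cK_{Z+x}V_xP=J_xP$. Here $J_x$ is the self-adjoint operator obtained from $V_x$ by replacing each $v(x,y)$ with
\[ S\sum_{x'\sim x}\big[v(x,y)-v(x',y)\big]+S\sum_{y'\sim y}\big[v(x,y)-v(x,y')\big]-\mathbf 1_{x\sim y}\,v(x,y), \]
where $\sim$ denotes nearest neighbours. Collecting coefficients, we find $\sum_xJ_x=V(\mathsf L\eta_n)$. Since $PJ_xP=P\cK_{Z+x}V_xP=0$,
\[ [\cK_{Z+x},B_x]=J_xP+PJ_x=J_x-QJ_xQ . \]

Let $\cK_\partial$ be the sum of $K_{yy'}$ over the bonds that leave $Z+x$. Let $Z'$ be a cube containing $Z$ and its neighbours, and put $P'=P_{Z'+x}$. The operator $\cK_\partial$ commutes with $V_x$, and $\cK_\partial P'=0$. Moreover, $B_xP'=V_xP'$, because $PP'=P'$ and $PV_xP=0$. It follows that $[\cK_\partial,B_x]P'=0$. Also $QJ_xQP'=0$, and all other bonds commute with $B_x$. We conclude that
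\begin{equation}\label{eq:Rdec}
\cR=V(\rho_n)+\sum_xX_x,\qquad X_x=X_x^*=Q_{Z'+x}X_xQ_{Z'+x},
\end{equation}
where $\sum_xX_x$ is a local sum. In particular, $\sigma(\cR)=0$.

{\it Step 2: the terms $X_x$.} By Lemma \ref{lm:symbol} ii), $\pm\eps^{-1}\sum_xX_x\preceq0$. In commutators with $X_x$ we may replace $F$ by $F_x+\eps F_x'$, where $F_x=\zeta_x\cdot\St$ and $\|F_x'\|\leq C_n$. Since $F_x$ commutes with $Q_{Z'+x}$, Lemma \ref{lm:symbol} ii) also applies to $i[X_x,F_x]$ and to $[F_x,[X_x,F_x]]$. The terms linear in $\eps$ are $\eps$ times
\[ i[X_x,F_x'],\qquad[F_x',[X_x,F_x]],\qquad[F_x,[X_x,F_x']] . \]
The first two have zero symbol, because $X_x$ and $[X_x,F_x]$ annihilate every $\Omega_m$ from both sides. The third has zero symbol by (\ref{eq:rot}). These terms are therefore controlled by Lemma \ref{lm:symbol} i). The remaining term is $O_n(\eps^2)$. Thus $\sum_xX_x$ contributes $o(1)\cD$ to each of the three bounds in i).

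{\it Step 3: the term $V(\rho_n)$.} Let $\hat r=r$ for $r\neq0$, and $\hat0=e_1$. The number $\Delta_j\pi_n(0)$ does not depend on $j$, and $\sum_jv_{\Gamma_j}(x,y)=0$ for all $x,y$. After inserting (\ref{eq:rho}) in $V(\rho_n)$, we may therefore replace $x+r$ by $x+\hat r$. Summation by parts gives
\[ V(\rho_n)=-S\alpha_n\sum_{j,r}\nabla_j\pi_n(r)\sum_xD_{x,j,r},\qquad D_{x,j,r}=v_{\Gamma_j}(x,y)-v_{\Gamma_j}(x,y'), \]
where $y=x+\widehat{r+e_j}$ and $y'=x+\hat r$. The sites $y,y'$ are different from $x$ and lie at distance at most two from each other. If they coincide, the term vanishes. Otherwise $D=D_{x,j,r}$ anticommutes with $T_{yy'}$.

On the three sites $x,y,y'$, the operator $F$ equals $\zeta_x\cdot\sS_x+\zeta_y\cdot(\sS_y+\sS_{y'})+O(\eps)$, and the main part commutes with $T_{yy'}$. Hence each of $D$, $i[D,F]$ and $[F,[D,F]]$ has the form $Y+O(\eps)$, where $Y=Y^*$ anticommutes with $T_{yy'}$ and $\|Y\|\leq C$. The constants are independent of $r$ and $n$. For normalized $\psi$,
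\[ \eps^{-1}|\langle\psi,Y\psi\rangle|=\frac{\big|\langle\psi,(Y-T_{yy'}YT_{yy'})\psi\rangle\big|}{2\eps}\leq C\big(1+\eps^{-2}\|(1-T_{yy'})\psi\|^2\big). \]
The exchange $T_{yy'}$ is a product of at most three exchanges of neighbours. By (\ref{eq:swap}), the sum over $x$ of the right side is at most $C\langle\psi,\cD\psi\rangle$. This proves i) for any $\delta_n\geq\sum_j\|\nabla_j\pi_n\|_{\ell^1}$.

{\it Step 4: the symbol of $\cW$.} By (\ref{eq:Rdec}), $[\cK,B]\Omega_m=(V(\rho_n)-\cV)\Omega_m$. With (\ref{eq:BOm}) and (\ref{eq:VOm}) we find
\[ \begin{split}
\sigma(\cW)(m)&=2\re\langle\cV\Omega_m,B\Omega_m\rangle+\re\langle[\cK,B]\Omega_m,B\Omega_m\rangle\\
&=\re\big\langle V(\Gamma+\rho_n)\Omega_m,V(\eta_n)\Omega_m\big\rangle
=\frac{NS^2}8\re\sum_r\overline{(\Gamma+\rho_n)^{(2)}(r)}\;\eta_n^{(2)}(r).
\end{split} \]
The Fourier transform of $\Gamma^{(2)}$ is $2\sum_j\Gamma_j^{(2)}\cos k_j$. For a function $\phi$ that is symmetric in $k_1,\dots,k_d$, condition (\ref{eq:sum0}) implies
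\[ \int\Big|2\sum_j\Gamma_j^{(2)}\cos k_j\Big|^2\phi\,dk=2\sum_j|\Gamma_j^{(2)}|^2\int(\cos k_1-\cos k_2)^2\phi\,dk . \]
By (\ref{eq:eta}), (\ref{eq:rho}) and translation invariance, we obtain $\sigma(\cW_x)=-\kappa_n\sum_j|\Gamma_j^{(2)}|^2$, with
\[ \kappa_n=\frac{S^2\alpha_n}4\int(\cos k_1-\cos k_2)^2\,\hat G_n\,\big(1+2S\alpha_n\hat\pi_n\big)\,\frac{dk}{(2\pi)^d}. \]
Dominated convergence gives $\kappa_n\to\kappa$. In view of (\ref{eq:G2}), the proposition holds with $\delta_n=|\kappa_n-\kappa|+\sum_j\|\nabla_j\pi_n\|_{\ell^1}$.
\end{proof}

\section{Analysis of the Renormalized Hamiltonian}
\label{sec:ren}

We define the renormalized Hamiltonian
\[ \cH=\eps^{-2}\cK+\eps^{-1}\cR+\cW+\cU-A(\lambda), \]
where $|\lambda|\leq1$. In the setting of Theorem \ref{thm:main2} we take $\lambda=0$. By Proposition \ref{prop:B}, the symbol of $\cW_x+\cU_x$ differs from $\cE$ by $O(\delta_n)$ in $C^3(\bS^2)$. Observables have to be dressed as well. For slow $F$, we introduce the self-adjoint local sum
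\[ \wt F=F+\eps[B,F]+\frac{\eps^2}2[B,[B,F]] . \]

\begin{lemma}\label{lm:conj}
For every local sum $X$, we have $e^{-\eps B}Xe^{\eps B}=X+O_n(\eps N)$. For every slow $F$,
\[ \begin{split}
e^{-\eps B}H_\lambda e^{\eps B}&=\cH+O_n(\eps N),\\
e^{-\eps B}[H_\lambda,\wt F]e^{\eps B}&=[\cH,F]+O_n(\eps N),\\
e^{-\eps B}[\wt F,[H_\lambda,\wt F]]e^{\eps B}&=[F,[\cH,F]]+O_n(\eps N).
\end{split} \]
\end{lemma}

\begin{proof}
Let $Y(s)$ be a polynomial in $s$ whose coefficients are local sums. Every derivative of $e^{-sB}Y(s)e^{sB}$ is a unitary conjugate of a local sum, and is therefore $O_n(N)$ for $|s|\leq1$. This proves the first claim.

Now let $H(s)=\cK+s\cV+s^2(\cU-A(\lambda))$ and $F(s)=F+s[B,F]+\frac{s^2}2[B,[B,F]]$. As power series in $s$, up to terms of order three,
\[ e^{-sB}H(s)e^{sB}\equiv\cK+s\cR+s^2\big(\cW+\cU-A(\lambda)\big),\qquad e^{-sB}F(s)e^{sB}\equiv F . \]
Conjugation respects commutators. These formulas therefore determine the Taylor polynomials of degree two of $e^{-sB}Y(s)e^{sB}$, for $Y(s)$ equal to $H(s)$, $[H(s),F(s)]$ or $[F(s),[H(s),F(s)]]$. At $s=\eps$ the remainders are $O_n(\eps^3N)$. It remains to divide by $\eps^2$.
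\end{proof}

We fix $n_0$ such that, for all $n\geq n_0$, we have $\delta_n\leq1$ and $C\delta_n\leq1/4$, with the constant of Proposition \ref{prop:B}. From now on $n\geq n_0$. Proposition \ref{prop:B} and Lemma \ref{lm:symbol} give $\cH\succeq\frac34\eps^{-2}\cK-CN$. Consequently, for normalized $\psi$ and small $\eps$,
\begin{equation}\label{eq:apriori}
\langle\psi,H_\lambda\psi\rangle\leq C_0N\quad\Longrightarrow\quad\langle e^{-\eps B}\psi,\cD\,e^{-\eps B}\psi\rangle\leq CN,
\end{equation}
where $C$ depends on $C_0$ but not on $n$.

In the rest of this section we work under the assumptions of Theorem \ref{thm:main}. We write $\cE_*=\cE(m_*)$ and $\cN=\cN_{m_*}$. Furthermore, $\Psi$ is a normalized ground state of $H_\lambda$, and
\[ \ph=e^{-\eps B}\Psi,\qquad\fh=H_\lambda-E(\lambda)\geq0 . \]
The assumptions on $\cE$ imply
\begin{equation}\label{eq:coer}
\cE(m)\geq\cE_*+c\,|m-m_*|^2 .
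\end{equation}
Note that the symbol of $S-m_*\cdot\sS_x$ is $\frac S2|m-m_*|^2$. For small $q$ we also have
\begin{equation}\label{eq:cx}
\sum_xc_x^2=N,\qquad-\Delta c=\mathsf e(q)\,c,\qquad\eps^{-2}\mathsf e(q)=|p|^2+o(1).
\end{equation}

\subsection{Bounds on the ground state energy}

\begin{prop}\label{prop:energy}
For $|\lambda|\leq1$,
\begin{equation}\label{eq:energy}
\cE_*-\frac{S^2}2\,\lambda\cdot\mathsf M^{-1}\lambda-C|\lambda|^3-o(1)\leq\frac{E(\lambda)}N\leq\cE_*+o(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:N}
\langle\ph,\cD\ph\rangle\leq CN,\qquad\langle\ph,\cN\ph\rangle\leq C\big(|\lambda|+\delta_n+o(1)\big)N .
\end{equation}
\end{prop}

\begin{proof}
The operators $\cK$, $\cR$ and $A(\lambda)$ have zero expectation in $\Omega_{m_*}$. The trial state $e^{\eps B}\Omega_{m_*}$ therefore gives $E(\lambda)/N\leq\cE_*+C\delta_n+o(1)$. Since $E(\lambda)$ does not depend on $n$, the upper bound follows. The first bound in (\ref{eq:N}) is now a consequence of (\ref{eq:apriori}). By Proposition \ref{prop:B}, Lemma \ref{lm:symbol} and (\ref{eq:coer}),
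\[ \cH\succeq N\cE_*+\tfrac34\eps^{-2}\cK+c\,\cN-C(|\lambda|+\delta_n)N, \]
which gives the second.

We turn to the lower bound in (\ref{eq:energy}). Let $0<\theta\leq1/2$. Consider a bond $\{x,y\}$, with $P=P_{\{x,y\}}$ and $Q=1-P$. For a vector $\xi=O(\eps)$, let $D=\xi\cdot(\sS_x-\sS_y)$. We have $PDP=0$ and $\|D\|\leq2S|\xi|$. Using (\ref{eq:locgap}) and completing the square,
\begin{equation}\label{eq:square}
(1-\theta)K_{xy}-SD\geq2S(1-\theta-S|\xi|)\,Q-S(QDP+PDQ)\geq-\frac{S\,PD^2P}{2(1-\theta-S|\xi|)} .
\end{equation}
The symbol of $PD^2P$ is $\|D\Omega_m\|^2=S|\xi\times m|^2\leq S|\xi|^2$. We choose
\[ \xi=(c_x-c_y)\,z,\qquad z=S\,\mathsf M^{-1}\lambda, \]
and sum (\ref{eq:square}) over all bonds. By (\ref{eq:cx}) and Lemma \ref{lm:symbol},
\begin{equation}\label{eq:stiff}
(1-\theta)\,\eps^{-2}\cK\succeq S|p|^2A(z)-\frac{S^2|p|^2|z|^2}{2(1-\theta)}\,N .
\end{equation}

Observe that $S\lambda-S^2|p|^2z=\mathsf Hz$. By (\ref{eq:coer}), a minimizer of $\cE(m)-c_x\,m\cdot\mathsf Hz$ lies within distance $C|z|$ of $m_*$. Taylor's formula then gives
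\[ \min_m\big[\cE(m)-c_x\,m\cdot\mathsf Hz\big]\geq\cE_*-\tfrac12c_x^2\,z\cdot\mathsf Hz-C|z|^3 . \]
Another application of Lemma \ref{lm:symbol} yields
\begin{equation}\label{eq:pot}
\cW+\cU-A(\lambda)+S|p|^2A(z)\succeq N\Big[\cE_*-\tfrac12z\cdot\mathsf Hz-C|z|^3-C\delta_n\Big].
\end{equation}
We take $\theta=2C\delta_n$, with the constant of Proposition \ref{prop:B}. The remaining energy $\theta\eps^{-2}\cK$ then absorbs the multiples of $\eps^{-2}\cK$ that come from $\eps^{-1}\cR$ and from the errors $o(1)\cD$. Adding (\ref{eq:stiff}) and (\ref{eq:pot}), we obtain
\[ E(\lambda)/N\geq\cE_*-\tfrac12z\cdot\mathsf Mz-C|\lambda|^3-C\delta_n-o(1). \]
Since $n$ is arbitrary, this proves (\ref{eq:energy}).
\end{proof}

\subsection{Sum rules}

We write $A_i=A(a_i)$.

\begin{prop}\label{prop:sum}
Let $|\lambda|\leq\delta\leq1$ and $\delta_n\leq\delta$. Up to errors $O(\delta^{1/2})+o(1)$, we have
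\[ \begin{aligned}
2N^{-1}\|\fh^{1/2}\wt A_1\Psi\|^2&=M_2,&\qquad N^{-1}\langle\Psi,[A_1,\wt A_2]\Psi\rangle&=iS,\\
2N^{-1}\|\fh^{1/2}\wt A_2\Psi\|^2&=M_1,&\qquad N^{-1}\langle\Psi,[A_2,\wt A_1]\Psi\rangle&=-iS .
\end{aligned} \]
\end{prop}

\begin{proof}
Let $\sum_xX_x$ be a local sum with self-adjoint terms, whose symbols have Lipschitz constant at most $C$. We use $|m-m_*|\leq\delta^{1/2}+\delta^{-1/2}|m-m_*|^2$ and Lemma \ref{lm:symbol} to get
\[ \pm\sum_x\big(X_x-\sigma(X_x)(m_*)\big)\preceq C\delta^{1/2}N+C\delta^{-1/2}\cN . \]
With (\ref{eq:N}), this gives
\begin{equation}\label{eq:eval}
\frac1N\sum_x\langle\ph,X_x\ph\rangle=\frac1N\sum_x\sigma(X_x)(m_*)+O(\delta^{1/2})+o(1).
\end{equation}
Since $[A_1,\wt A_2]=i\sum_xc_x^2\,m_*\cdot\sS_x+O_n(\eps N)$, and similarly for $[A_2,\wt A_1]$, the two commutator formulas follow from (\ref{eq:eval}) and Lemma \ref{lm:conj}.

Next, let $a\in T$ be a unit vector and $A=A(a)$. As $\fh\Psi=0$, Lemma \ref{lm:conj} gives
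\[ 2\|\fh^{1/2}\wt A\Psi\|^2=\langle\Psi,[\wt A,[H_\lambda,\wt A]]\Psi\rangle=\langle\ph,[A,[\cH,A]]\ph\rangle+O_n(\eps N). \]
We consider the terms of $\cH$ separately. By Proposition \ref{prop:B} and (\ref{eq:N}), the terms $\eps^{-1}\cR$ and $A(\lambda)$ contribute $(O(\delta)+o(1))N$. Since $a\cdot(\sS_x+\sS_y)$ commutes with $K_{xy}$ and with $a\cdot\sS_y$,
\[ [A,[K_{xy},A]]=(c_x-c_y)^2\,[a\cdot\sS_y,[K_{xy},a\cdot\sS_y]] . \]
The double commutator on the right has symbol $S^2|a\times m|^2$. By (\ref{eq:cx}) and (\ref{eq:eval}), the term $\eps^{-2}\cK$ contributes $S^2|p|^2N$, up to the stated errors. Finally,
\[ [A,[\cW_x+\cU_x,A]]=c_x^2\,[a\cdot\St,[\cW_x+\cU_x,a\cdot\St]]+O_n(\eps). \]
The rotation about $a$ moves $m_*$ along a great circle. The symbol of the last double commutator at $m_*$ is therefore $(m_*\times a)\cdot\mathsf H(m_*\times a)+O(\delta_n)$. By (\ref{eq:eval}), the total per site is $(m_*\times a)\cdot\mathsf M(m_*\times a)$. It remains to note that $m_*\times a_1=a_2$ and $m_*\times a_2=-a_1$.
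\end{proof}

\subsection{Removal of the dressing}

The correction $\wt A-A$ changes the double commutator at leading order. The next lemma shows that it does so only through frequencies that diverge as $\eps\to0$.

\begin{lemma}\label{lm:high}
Let $A=A(a)$, for a unit vector $a\in T$. Then
\[ \|\fh^{1/2}(\wt A-A)\Psi\|^2\leq C_nN,\qquad\big\|(1+\fh)^{-1}\fh^{1/2}(\wt A-A)\Psi\big\|^2=o(1)N . \]
\end{lemma}

\begin{proof}
Write $\wt A-A=\eps X$, where $X$ is a self-adjoint local sum. The operator $\hat H=\eps^2H_\lambda$ is a local sum as well. Let $f$ be an even real polynomial, and put $Y=f(\operatorname{ad}_{\hat H})X$, with $\operatorname{ad}_{\hat H}=[\hat H,\cdot\,]$. Then $Y$ is a self-adjoint local sum and $Y\Psi=f(\eps^2\fh)X\Psi$. Therefore
\begin{equation}\label{eq:filter}
2\big\|f(\eps^2\fh)\,\fh^{1/2}(\wt A-A)\Psi\big\|^2=\langle\Psi,[Y,[\hat H,Y]]\Psi\rangle .
\end{equation}
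The choice $f=1$ proves the first bound.

To prove the second, let $B'=[B,a\cdot\St]$ and $Y'=f(\operatorname{ad}_{\cK})B'=\sum_xY'_x$. Both are translation invariant. The coefficients $c_x$ vary slowly, and $\hat H-\cK$ is $\eps$ times a local sum. Hence, for fixed $f$,
\[ [Y,[\hat H,Y]]=\sum_xc_x^2\,[Y_x',[\cK,Y']]+O_{n,f}(\eps N). \]
By translation invariance and $\cK\Omega_m=0$, the symbol of $[Y_x',[\cK,Y']]$ is
\begin{equation}\label{eq:symb}
2N^{-1}\big\|\cK^{1/2}f(\cK)B'\Omega_m\big\|^2 .
\end{equation}
As $B'$ is a local sum and $\Omega_m$ is a product state, the vector $(B'-\sigma(B')(m))\Omega_m$ has squared norm at most $C_nN$. It lies in a subspace $\{\cN_m\leq C_n\}$. This subspace is invariant under $\cK$, and on it $\cK\leq K_n$, for a constant $K_n$.

We choose $f(s)=(1-s^2/K_n^2)^\ell$, for an integer $\ell\geq1$. Then $sf(s)^2\leq K_n\ell^{-1/2}$ on $[0,K_n]$, so that (\ref{eq:symb}) is at most $C_n\ell^{-1/2}$, for all $m$. By Lemma \ref{lm:conj}, Lemma \ref{lm:symbol} and (\ref{eq:N}), the right side of (\ref{eq:filter}) is at most $(C_n\ell^{-1/2}+o(1))N$, for fixed $\ell$.

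If $\eps$ is small, then $f(\eps^2\omega)\geq1/2$ for $0\leq\omega\leq1/\eps$. Thus $(1+\omega)^{-2}\leq4f(\eps^2\omega)^2+\eps^2$ for all $\omega\geq0$. Together with the first bound, this gives
\[ \limsup N^{-1}\big\|(1+\fh)^{-1}\fh^{1/2}(\wt A-A)\Psi\big\|^2\leq C_n\ell^{-1/2}. \]
Letting $\ell\to\infty$ concludes the proof.
\end{proof}

\section{Bounds on Fluctuations and Proof of the Main Theorems}
\label{sec:main}

We begin with the time evolution, where we control the growth of the number of excitations above $\Omega_{m_t}$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\ph_t=e^{-\eps B}\psi_t$. By conservation of energy and (\ref{eq:apriori}), we have $\langle\ph_t,\cD\ph_t\rangle\leq CN$ for all $t$. Let $F_t=m_t\cdot\St$ and
\[ \beta(t)=S-N^{-1}\langle\psi_t,\wt F_t\psi_t\rangle . \]
By Lemma \ref{lm:conj}, $\beta(t)$ agrees up to $O_n(\eps)$ with both $N^{-1}\langle\psi_t,\cN_{m_t}\psi_t\rangle$ and $N^{-1}\langle\ph_t,\cN_{m_t}\ph_t\rangle$. The same lemma and $[\cK,F_t]=0$ give
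\[ -N\dot\beta(t)=\big\langle\ph_t,\big(\dot m_t\cdot\St+i[\cW+\cU,F_t]+i\eps^{-1}[\cR,F_t]\big)\ph_t\big\rangle+O_n(\eps N). \]
By Proposition \ref{prop:B}, the term containing $\cR$ is at most $(C\delta_n+o(1))N$ in absolute value.

Let $\mathsf X(m)=-S^{-1}m\times\nabla\cE(m)$, so that $\dot m_t=\mathsf X(m_t)$. By (\ref{eq:rot}), the first two terms form a local sum whose symbol per site is, up to $O(\delta_n)$,
\[ S\big[\mathsf X(m_t)\cdot m+m_t\cdot\mathsf X(m)\big]=-S\big(\mathsf X(m)-\mathsf X(m_t)\big)\cdot(m-m_t). \]
Here we used $\mathsf X(m)\cdot m=0$. The right side is bounded in absolute value by $C|m-m_t|^2$. Lemma \ref{lm:symbol} therefore implies
\[ \pm\big(\dot m_t\cdot\St+i[\cW+\cU,F_t]\big)\preceq C\cN_{m_t}+C\delta_nN, \]
uniformly in $t$. We conclude that $|\dot\beta(t)|\leq C\beta(t)+C\delta_n+o(1)$. Since $\beta(0)=o(1)$, Gronwall's inequality gives
\[ N^{-1}\langle\psi_t,\cN_{m_t}\psi_t\rangle\leq Ce^{C|t|}\big(\delta_n+o(1)\big). \]
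Neither the left side nor $C$ depends on $n$, so the left side tends to zero, locally uniformly in $t$. The vector $\langle\psi_t,\St\psi_t\rangle/(SN)$ has length at most one, and its component along $m_t$ tends to one. This proves the theorem.
\end{proof}

For the structure factor, we combine the sum rules of Section \ref{sec:ren} with a bound on the susceptibility.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta$, and choose $n\geq n_0$ with $\delta_n\leq\delta$. We take $\eps_0$ so small that all the errors $o(1)$ below are at most $\delta^3$.

{\it Step 1: the susceptibility.} The function $\Phi(\lambda)=-E(\lambda)/N$ is convex on $T$. By Alexandrov's theorem \cite[Chapter 6]{EG}, it is twice differentiable almost everywhere, and its pointwise Laplacian $\Delta\Phi$ is the density of the absolutely continuous part of its distributional Laplacian. The singular part is non-negative. Jensen's formula for subharmonic functions therefore gives
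\[ \frac1{2\pi}\int_{|\lambda|<\delta}\log\frac\delta{|\lambda|}\;\Delta\Phi(\lambda)\,d\lambda\leq\frac1{2\pi\delta}\oint_{|\lambda|=\delta}\Phi\;-\;\Phi(0). \]
By (\ref{eq:energy}), the right side is at most $\frac14S^2\delta^2\tr\mathsf M^{-1}+C\delta^3$. We introduce the defect $\tau$ and a probability measure $\mathbb P$ on the disc by
\[ \tau(\lambda)=\Delta\Phi(\lambda)-\frac{S^2}{M_1}-\frac{S^2}{M_2},\qquad d\mathbb P=\frac2{\pi\delta^2}\log\frac\delta{|\lambda|}\,d\lambda . \]
We have shown that
\begin{equation}\label{eq:avg}
\int\tau\,d\mathbb P\leq C\delta .
\end{equation}

Let $\lambda$ be a point at which $\Phi$ is twice differentiable. By the variational principle, every normalized ground state satisfies $\langle\Psi,A_i\Psi\rangle=N\partial_i\Phi(\lambda)$, where $\partial_i$ is the derivative along $a_i$. Hence the compression of $A_i$ to $\ker\fh$ is a multiple of the identity. With $A_i^\circ=A_i-\langle\Psi,A_i\Psi\rangle$, it follows that $A_i^\circ\Psi\perp\ker\fh$. We may thus define
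\[ u_i=N^{-1/2}\fh^{-1/2}A_i^\circ\Psi,\qquad y_i=N^{-1/2}\fh^{1/2}\wt A_i\Psi . \]
The spectral measure of $\fh$ in $u_i$ is $\omega^{-1}\mu_{a_i}(d\omega)$. The trial state $\Psi+s\,\fh^{-1}A_i^\circ\Psi$ for $H_{\lambda+sa_i}$ gives, as $s\to0$,
\[ \Phi(\lambda+sa_i)\geq\Phi(\lambda)+s\,\partial_i\Phi(\lambda)+s^2\|u_i\|^2+o(s^2). \]
Therefore $\partial_i^2\Phi\geq2\|u_i\|^2$. With $\tau_i=\|u_i\|^2-S^2/(2M_i)$, we obtain
\begin{equation}\label{eq:tau}
2\tau_1+2\tau_2\leq\tau(\lambda).
\end{equation}

{\it Step 2: near equality in Bogoliubov's inequality.} We have
\[ 2i\im\langle u_i,y_j\rangle=N^{-1}\langle\Psi,[A_i,\wt A_j]\Psi\rangle . \]
Expanding the squares and using Proposition \ref{prop:sum}, we find
\begin{equation}\label{eq:sat}
\begin{split}
\Big\|y_2-\frac{iM_1}S\,u_1\Big\|^2&=\frac{M_1^2}{S^2}\,\tau_1+O(\delta^{1/2}),\\
\Big\|y_1+\frac{iM_2}S\,u_2\Big\|^2&=\frac{M_2^2}{S^2}\,\tau_2+O(\delta^{1/2}).
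\end{split}
\end{equation}
The left sides are non-negative, so $\tau_i\geq-C\delta^{1/2}$. By (\ref{eq:tau}), $\tau\geq-C\delta^{1/2}$ almost everywhere on the disc. Markov's inequality and (\ref{eq:avg}) now give
\[ \mathbb P\big(\tau>\delta^{1/4}\big)\leq C\delta^{1/4}. \]
The density of $\mathbb P$ with respect to normalized area is at least $2\delta^{1/8}$, except on an annulus of relative area at most $2\delta^{1/8}$. Thus $\tau\leq\delta^{1/4}$ outside a set of relative area $C\delta^{1/8}$.

From now on, $\lambda$ is a point of twice differentiability with $\tau(\lambda)\leq\delta^{1/4}$, and $\Psi$ is any ground state. Then
\begin{equation}\label{eq:good}
|\tau_1|+|\tau_2|\leq C\delta^{1/4},
\end{equation}
and the two vectors in (\ref{eq:sat}) have norm at most $C\delta^{1/8}$.

{\it Step 3: the eigenvalue equation.} By definition,
\[ y_i=\fh u_i+N^{-1/2}\fh^{1/2}(\wt A_i-A_i)\Psi . \]
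Let $R=(1+\fh)^{-1}$. From Step 2 and Lemma \ref{lm:high},
\[ \Big\|R\Big(\fh u_2-\frac{iM_1}Su_1\Big)\Big\|+\Big\|R\Big(\fh u_1+\frac{iM_2}Su_2\Big)\Big\|\leq C\delta^{1/8}. \]
For $u_\pm=\sqrt{M_1}\,u_1\mp i\sqrt{M_2}\,u_2$, this implies $\|R(\fh\mp\omega_p)u_\pm\|\leq C\delta^{1/8}$. Since $\fh\geq0$, we have $|\fh-\omega_p|\leq\fh+\omega_p$, and hence also $\|R(\fh-\omega_p)u_-\|\leq C\delta^{1/8}$. Taking linear combinations of $u_+$ and $u_-$, we arrive at
\begin{equation}\label{eq:eig}
\|R(\fh-\omega_p)u_i\|\leq C\delta^{1/8}\qquad(i=1,2).
\end{equation}

The vector $\fh u_i=N^{-1/2}\fh^{1/2}A_i\Psi$ does not depend on $n$. We apply Proposition \ref{prop:sum} with $\delta=1$ and the first bound of Lemma \ref{lm:high}, both with $n=n_0$. This shows that $\|\fh u_i\|\leq C$. Together with (\ref{eq:good}) and (\ref{eq:eig}), it gives
\[ \int\Big|1-\frac{\omega_p}\omega\Big|\,\mu_{a_i}(d\omega)=\langle u_i,|\fh-\omega_p|\,u_i\rangle\leq\|R(\fh-\omega_p)u_i\|\,\|(1+\fh)u_i\|\leq C\delta^{1/8}. \]
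Finally, using (\ref{eq:good}) once more,
\[ \mu_{a_i}\big([0,\infty)\big)=\langle u_i,\fh u_i\rangle=\omega_p\|u_i\|^2+O(\delta^{1/8})=\frac{S^2\omega_p}{2M_i}+O(\delta^{1/8}). \]
This proves (\ref{eq:main}).
\end{proof}

\end{document}
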